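\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\bt}{\mathbf t}
\newcommand{\bw}{\mathbf w}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Limit points along arbitrary linear fractional sequences]{Limit points of multiplicative functions along arbitrary linear fractional sequences}
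\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J71, 11N64}

\begin{abstract}
Let $R(n)=(an+b)/(cn+d)$ be non-constant. For every unimodular completely multiplicative function $f$, we show that the limit set of $f(R(n))$ is either an explicit coset of a finite group or the whole circle, and that each limit point is approached with positive upper logarithmic density. This removes the recurrence hypothesis from a theorem of Leung. For two functions taken simultaneously, the limit set need not be a coset. We prove the sharp substitute: given a compact abelian group $G$, the $m$-fold product of the limit set is a coset for every $G$-valued completely multiplicative function if and only if $m\geq\dim G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the unit circle, and let
\[
\M:=\operatorname{Hom}(\Q_{>0},\T)
\]
be the compact group of unimodular completely multiplicative functions. Write $\omega(z_n):=\bigcap_{N}\overline{\{z_n:n\geq N\}}$ for the limit set of a sequence. Settling a conjecture of K\'atai and Subbarao, Klurman and Mangerel \cite{KM} proved that for $f\in\M$, the limit set of $f((n+1)/n)$ is the group of $k$-th roots of unity if $k\in\N$ is least such that $f^k$ has the form $n^{it}$, and is $\T$ if no such $k$ exists.

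Now consider
\[
R(n):=\frac{an+b}{cn+d},\qquad a,b,c,d\in\N,\quad ad\neq bc.
\]
These coefficients are fixed throughout.\footnote{Any $b,d\in\Z$ can be made positive by shifting $n$. This affects neither the limit sets, nor the densities, nor the modulus $q$ below.} Charamaras, Mountakis and Tsinas \cite{CMT} proved that $1$ is a limit point of $f(R(n))$ for all $f\in\M$ exactly when
\begin{equation}\label{eq:rec}
a=c\qquad\text{and}\qquad a\mid\operatorname{lcm}(b,d).
\end{equation}
Leung and T\'afula \cite{LT} showed that \eqref{eq:rec} characterizes multiplicative recurrence, and that under \eqref{eq:rec} any finitely many sequences $f_i(R(n))$ are simultaneously close to $1$ on a set of positive lower density. Leung \cite{Leu} then extended the Klurman--Mangerel dichotomy to all $R$ satisfying \eqref{eq:rec}.

Two further works are closely related. Elliott and Kish \cite{EK} proved that if $f(R(n))$ is eventually constant, then $f$ agrees with a Dirichlet character modulo $2|ac(ad-bc)|^3$ at the primes not dividing this modulus. Tardy \cite{Tar} proved that if no power of $f$ is of the form $n^{it}$, then $f((n+1)/n)$ visits every arc with positive upper logarithmic density, and that the lower density can vanish. This comes from a theorem on pairs of functions with dense images, which he remarks can be adapted to other linear forms.

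In this paper, we treat every $R$ and any number of functions. Put
\[
(a',b'):=\frac{(a,b)}{\gcd(a,b)},\qquad (c',d'):=\frac{(c,d)}{\gcd(c,d)},\qquad \Delta:=a'd'-b'c',
\]
and
\[
q:=\prod_{p\,\mid\,\gcd(a',c')}p^{v_p(\Delta)}.
\]
Let $\X_q$ be the group of those $g\in\M$ which agree with some Dirichlet character modulo $q$ at all primes $p\nmid q$.

For a homomorphism $F$ from $\Q_{>0}$ to a compact abelian group, we abbreviate $\omega(F):=\omega(F(R(n)))$. Let $\omega^+(F)$ be the set of points $z$ such that $\{n:F(R(n))\in U\}$ has positive upper logarithmic density for every neighbourhood $U$ of $z$. Define $\omega^-(F)$ in the same way with lower logarithmic density. Thus $\omega^-(F)\subseteq\omega^+(F)\subseteq\omega(F)$.

\begin{theorem}\label{thm:one}
Let $f\in\M$. If $k\in\N$ is least such that $f^k=g\cdot n^{it}$ for some $g\in\X_q$ and $t\in\R$, then
\[
\omega(f)=\omega^+(f)=\bigl\{z\in\T: z^k=g(b/d)\,(a/c)^{it}\bigr\}.
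\]
If there is no such $k$, then $\omega(f)=\omega^+(f)=\T$.
\end{theorem}

Condition \eqref{eq:rec} says precisely that $a=c$ and $q=1$. Since $\X_1=\{1\}$, Theorem~\ref{thm:one} contains \cite[Theorem 1.1]{Leu}. Cosets are needed in general. For instance, let $f(p)=i$ for $p\equiv2\pmod 3$ and $f(p)=1$ otherwise. Then the limit set along $(3n+1)/(3n+2)$ is $\{\pm i\}$.

In view of \cite{LT}, one would expect the joint limit set of several functions to be a coset as well. This is false, already for two functions along $(n+1)/n$. The next theorem measures the failure exactly. Write $S^{[m]}:=\{s_1\cdots s_m:s_i\in S\}$.

\begin{theorem}\label{thm:group}
Let $G$ be a compact abelian group and $m\in\N$. Then $\omega(F)^{[m]}$ is a coset of a closed subgroup for every homomorphism $F:\Q_{>0}\to G$ if and only if $\dim G\leq m$.\footnote{Here $\dim G$ is the torsion-free rank of the dual group. In particular, the limit set itself is always a coset when $G$ is finite, profinite, or a one-dimensional solenoid.}
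\end{theorem}

Both theorems rest on a more precise statement for tori. For $F=(f_1,\dots,f_r)\in\M^r$ and $\xi\in\Z^r$, put $F^\xi:=f_1^{\xi_1}\cdots f_r^{\xi_r}$, and define $z^\xi$ for $z\in\T^r$ likewise. Let
\[
\Xi_F:=\{\xi\in\Z^r: F^\xi=g\cdot n^{it}\text{ for some }g\in\X_q,\ t\in\R\},
\]
and let $H_F:=\Xi_F^\perp\subseteq\T^r$ be its annihilator. It is elementary (see Lemma~\ref{lem:obstruction}) that $\omega(F)$ lies in the following coset of $H_F$:
\[
\mathcal C_F:=\bigl\{z\in\T^r: z^\xi=g(b/d)(a/c)^{it}\text{ whenever }F^\xi=g\cdot n^{it},\ g\in\X_q\bigr\}.
\]
Using the pretentious distance $\D$ recalled in Section~\ref{sec:pret}, we say that $f\in\M$ \emph{shadows} $g\in\X_q$ along a sequence $X_j\to\infty$ if
\[
\D(f,g\cdot n^{it_j};X_j)\to0\qquad\text{for some real $t_j$ with }|t_j|\leq X_j^{o(1)}.
\]
We say that $f$ shadows $g$ if it does so along some sequence.

\begin{theorem}\label{thm:torus}
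Let $F\in\M^r$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $m\geq\max\{1,\dim H_F\}$, then there are closed subgroups $H_1,\dots,H_m$ with $H_1\cdots H_m=H_F$ such that $\omega^+(F)$ contains a coset of each $H_i$. In particular,
\[
\omega(F)^{[m]}=\omega^+(F)^{[m]}=\mathcal C_F^{[m]}.
\]
If $q=1$, the cosets may be taken to pass through $F(a/c)$.
\item We have
\[
\omega^-(F)=\Bigl\{z\in\T^r: z^\xi=F^\xi\Bigl(\frac ac\Bigr)g\Bigl(\frac{bc}{ad}\Bigr)\text{ whenever $F^\xi$ shadows $g\in\X_q$}\Bigr\}.
\]
In particular, $\omega^-(F)$ is empty or a coset, and under \eqref{eq:rec} it is a closed subgroup.
\item Suppose that each $F^\xi$ is pretentious or strongly non-pretentious.\footnote{This holds if each $f_i$ takes finitely many values on the primes; see \cite[Section 2.2]{CMT}.} Then $\omega(F)=\mathcal C_F$, and $\{n:F(R(n))\in U\}$ has positive lower natural density for every open set $U$ meeting $\mathcal C_F$.
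\end{enumerate}
\end{theorem}

The following examples show that the bound on $m$ in (a) is optimal, and that the hypothesis in (c) cannot be dropped.

\begin{theorem}\label{thm:examples}
For every $R$, the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item Given circle subgroups $C_1,\dots,C_s$ of $\T^r$, there is $F\in\M^r$ with $\omega(F)=C_1\cup\dots\cup C_s$ and $\omega^-(F)\subseteq\{1\}$.
\item Given a closed set $E\subseteq\T$ with $1\in E=E^{-1}$, there is $F\in\M^2$ with
\[
\omega(F)=(E\times\T)\cup(\T\times\{1\}).
\]
\end{enumerate}
\end{theorem}

Thus, under \eqref{eq:rec}, the minimal limit sets of tuples with $H_F=\T^r$ are exactly the unions of $r$ circle subgroups which generate $\T^r$. We do not classify all limit sets when $r\geq2$. By (b), they need not even be countable unions of cosets.

The main obstacle was pointed out in \cite[Section 1.4]{CMT}: it is unclear how to make Tao's theorem \cite{Tao} apply to two non-pretentious functions at common scales. Instead, we choose scales at which each $F^\xi$ is either non-pretentious or pretentious in a stable way. Along suitable sub-progressions, the law of $F(R(n))$ is then close to a translate of a symmetric infinitely divisible measure, whose support is a group. The sub-progressions are a variant of the $Q$-trick of Frantzikinakis, Klurman and Moreira \cite{FKM}, as used in \cite{CMT,Leu}. Our examples interlace several copies of a construction of Matom\"aki, Radziwi\l\l\ and Tao \cite[Appendix B]{MRT}.

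\medskip
\noindent\textit{Notation.}
The letter $p$ denotes a prime and $v_p$ the $p$-adic valuation. The symbols $\E$ and $\E^{\log}$ denote averages with weights $1$ and $1/n$, and $o(1)$ refers to $j\to\infty$. A power of $f$ means $f^k$ with $k\in\N$. For $\bt\in\R^r$ and $x>0$, we put $x^{i\bt}:=(x^{it_1},\dots,x^{it_r})$. A measure $\nu$ on $\T^r$ has Fourier coefficients $\widehat\nu(\xi):=\int z^\xi\,d\nu(z)$.

\section{Pretentious number theory}\label{sec:pret}

For $f,g\in\M$, the pretentious distance of Granville and Soundararajan is given by
\[
\D(f,g;x,y)^2:=\sum_{x<p\leq y}\frac{1-\Re f(p)\overline{g(p)}}{p},\qquad \D(f,g;y):=\D(f,g;1,y).
\]
On any range it satisfies the triangle inequality, as well as $\D(f_1f_2,g_1g_2)\leq\D(f_1,g_1)+\D(f_2,g_2)$. For a Dirichlet character $\chi$, let $\widetilde\chi\in\M$ equal $\chi(p)$ at primes not dividing the modulus, and $1$ at the others. It has finite order. We call $f$ \emph{pretentious} if $\D(f,\widetilde\chi\cdot n^{it};\infty)<\infty$ for some $\chi$ and $t$.

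\begin{definition}[Regular scales]
Let $X_j\to\infty$ and $f\in\M$. We call $f$ \emph{non-pretentious along} $(X_j)$ if, for every $\chi$ and every $A\geq1$,
\[
\min_{|t|\leq AX_j}\D(f,\widetilde\chi\cdot n^{it};X_j)\to\infty,
\]
and \emph{strongly non-pretentious} if this holds along every sequence. We call $f$ \emph{stably pretentious along} $(X_j)$, with data $(\chi,t_j)$, if $|t_j|\leq X_j^{o(1)}$ and, for every $\epsilon\in(0,1)$,
\[
\D(f,\widetilde\chi\cdot n^{it_j};X_j)=O(1),\qquad \D(f,\widetilde\chi\cdot n^{it_j};X_j^\epsilon,X_j)\to0.
\]
The sequence $(X_j)$ is \emph{regular} for $F\in\M^r$ if each $F^\xi$ is non-pretentious or stably pretentious along it.
\end{definition}

These properties pass to subsequences. To find regular scales, we use the fact that Archimedean characters repel each other.

\begin{lemma}[Repulsion]\label{lem:repulsion}
Let $X$ be sufficiently large in terms of $C$. If $|t|\leq\exp((\log X)^{5/4})$ and $\D(1,n^{it};X)\leq C$, then $t\ll_C1/\log X$.
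\end{lemma}

\begin{proof}
The Euler product gives
\[
|\zeta(1+1/\log X+it)|\asymp(\log X)\exp\bigl(-\D(1,n^{it};X)^2\bigr)\gg_C\log X.
\]
The Vinogradov--Korobov bound states that $\zeta(\sigma+it)\ll(\log(2+|t|))^{2/3}$ for $\sigma\geq1$ and $|t|\geq1$ (see \cite[Section 8.5]{IK}). In our range this is $O((\log X)^{5/6})$, so $|t|<1$. The left-hand side is then $O(1/|t|)$, as required.
\end{proof}

We measure intervals in the coordinate $\log\log X$; lengths, midpoints and halves refer to this coordinate. A sequence of intervals $I_j=[Y_j,Z_j]$ is \emph{long} if both $Y_j$ and the length of $I_j$ tend to infinity.

\begin{lemma}[Existence of regular scales]\label{lem:regular}
Let $F\in\M^r$ and let $(I_j)$ be long. After passing to a subsequence, there are $X_j\in I_j$ such that $(X_j)$ is regular for $F$.
\end{lemma}

\begin{proof}
First consider a single $f\in\M$. We claim that, after passing to a subsequence and to long subintervals, either $f$ is non-pretentious along every choice of $X_j\in I_j$, or it is stably pretentious along every such choice.

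We may assume $\log Z_j\leq(\log Y_j)^{6/5}$. If $f$ is non-pretentious along every sequence drawn from the upper halves of the $I_j$, we keep these halves. Otherwise, along a subsequence, there are $V_j$ in the upper half of $I_j$, a fixed $\chi$, and $t_j=O(V_j)$ with
\[
\D(f,\widetilde\chi\cdot n^{it_j};V_j)=O(1).
\]
Let $U_j$ be the midpoint of $[Y_j,V_j]$. Along a further subsequence, one of two cases holds.

\emph{Case 1: $|t_j|\geq U_j$ for all $j$.} We keep $[Y_j,U_j^{1/2}]$. Suppose that $f$ fails to be non-pretentious along some sequence drawn from these intervals. Then, along a subsequence, $\D(f,\widetilde\chi'\cdot n^{it_j'};Y_j)=O(1)$ for some $\chi'$ and $t'_j=O(U_j^{1/2})$. If $h$ is a common multiple of the orders of $\widetilde\chi$ and $\widetilde\chi'$, then $\D(1,n^{ih(t_j-t'_j)};Y_j)=O(1)$. But $h|t_j-t'_j|$ tends to infinity and is $O(Z_j)$, contradicting Lemma~\ref{lem:repulsion}.

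\emph{Case 2: $|t_j|<U_j$ for all $j$.} Let $\lambda_j$ be the length of $[U_j,V_j]$, and cut this interval into $\lceil\sqrt{\lambda_j}\rceil$ equal pieces. One piece $[P_j,P'_j]$ satisfies
\[
\D(f,\widetilde\chi\cdot n^{it_j};P_j,P'_j)^2\ll\lambda_j^{-1/2}.
\]
We keep its upper half. For $X_j$ in that half, $|t_j|\leq P_j=X_j^{o(1)}$, so $f$ is stably pretentious along $(X_j)$. This proves the claim.

Now enumerate the functions $F^\xi$ and apply the claim to each in turn. This yields nested subsequences and nested intervals. Choose the $k$-th scale from an interval surviving the $k$-th stage, with indices increasing in $k$. The resulting sequence is regular.
\end{proof}

\begin{lemma}[Ruling out shadowing]\label{lem:shadow}
Let $f\in\M$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If some power of $f$ is pretentious and $f$ shadows $g\in\X_q$, then $f=g\cdot n^{it}$ for some $t\in\R$.
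\item If no power of $f$ is pretentious, then there is a long sequence $(I_j)$ such that every $f^h$ with $h\neq0$ is non-pretentious along every choice of $X_j\in I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\D(f,g\cdot n^{it_j};X_j)\to0$ with $|t_j|\leq X_j^{o(1)}$. Choose $h\in\N$ and $t\in\R$ such that $\D(f^h,n^{iht};\infty)$ and $\D(g^h,1;\infty)$ are finite. Then $\D(1,n^{ih(t_j-t)};X_j)=O(1)$, so $t_j\to t$ by Lemma~\ref{lem:repulsion}. Since $g(p)p^{it_j}\to f(p)$ for each $p$, we get $f=g\cdot n^{it}$.

(b) We first recall an argument of Elliott \cite[Lemma 17]{Ell}: if $\phi\in\M$ is not pretentious, then $\min_{|t|\leq X^2}\D(\phi,n^{it};X)$ is unbounded. Indeed, suppose that $\D(\phi,n^{iu_k};x_k)=O(1)$ with $x_k=\exp(2^k)$ and $|u_k|\leq x_k^2$. Lemma~\ref{lem:repulsion} gives $u_{k+1}-u_k\ll2^{-k}$, so $u_k=u+O(2^{-k})$ for some $u$. Then
\[
\D(n^{iu_k},n^{iu};x_k)^2\leq|u_k-u|\sum_{p\leq x_k}\frac{\log p}{p}\ll1,
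\]
and hence $\D(\phi,n^{iu};\infty)<\infty$.

Applying this to $\phi=f^{j!}$, choose $Z_j\geq j^j$ with
\[
\min_{|t|\leq Z_j^2}\D(f^{j!},n^{it};Z_j)\geq j\cdot j!,
\]
and put $I_j:=[Z_j^{1/j},Z_j]$. Fix $h$, $\chi$ and $A$, and let $j$ be large. Raising to the power $j!/h$ shows that $\D(f^h,\widetilde\chi\cdot n^{it};Z_j)\geq j$ for $|t|\leq AZ_j$. By Mertens' theorem, $\D(f^h,\widetilde\chi\cdot n^{it};X)^2\geq j^2-2\log j-O(1)$ for these $t$ and all $X\in I_j$.
\end{proof}

We turn to correlations. From now on, a sequence $(X_j)$ comes with numbers $W_j\to\infty$ satisfying $W_j\leq X_j$, and we write
\[
\E_j:=\E^{\log}_{X_j/W_j<n\leq X_j}.
\]
For a bounded sequence $u(n)$, partial summation gives
\begin{equation}\label{eq:partial}
\E_j\,u(n)=\frac1{\log W_j}\int_{X_j/W_j}^{X_j}\E_{n\leq x}u(n)\,\frac{dx}x+O\Bigl(\frac{\sup|u|}{\log W_j}\Bigr).
\end{equation}
The range $x<X_j^\delta$ carries a proportion at most $\delta$ of the measure here. To evaluate $\E_j$, it therefore suffices to evaluate $\E_{n\leq x}$ uniformly for $X_j^\delta\leq x\leq X_j$, for each fixed $\delta>0$.

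\begin{lemma}[Non-pretentious correlation]\label{lem:tao}
Let $A_1,A_2,B_1,B_2\in\N$ with $A_1B_2\neq A_2B_1$. If $f\in\M$ is non-pretentious along $(X_j)$, then
\[
\E_j\,f\Bigl(\frac{A_1n+B_1}{A_2n+B_2}\Bigr)\to0.
\]
\end{lemma}

\begin{proof}
This is \cite[Theorem 1.3]{Tao}, applied to $f$ and $\overline f$ with $x=X_j$ and $\omega=W_j$.
\end{proof}

\begin{definition}[Admissible pair]
Let $K\geq2$, and let $M\in\N$ have exactly the primes $p\leq K$ as its prime factors. The forms $A_1n+B_1$ and $A_2n+B_2$, with $A_i,B_i\in\N$, are \emph{$M$-admissible} if
\[
M\mid A_1,\qquad M\mid A_2,\qquad \gcd(B_1B_2,M)=1,\qquad B_1\equiv B_2\pmod M,
\]
and $A_1A_2(A_1B_2-A_2B_1)$ is a non-zero integer with no prime factor exceeding $K$.
\end{definition}

In the next lemma the distance is bounded but need not be small, so a concentration inequality is not enough. Estimates of this type, in terms of the distance on $(X^\epsilon,X]$, are due to Klurman, Mangerel and Ter\"av\"ainen \cite{KMT}. We prove the case that we need.

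\begin{lemma}[Stably pretentious correlation]\label{lem:pretcorr}
Let $f\in\M$ be stably pretentious along $(X_j)$ with data $(\chi,t_j)$. Let $P_i(n)=A_in+B_i$, $i=1,2$, be $M$-admissible, where the modulus of $\chi$ divides $M$. Then
\[
\E_j\,f\Bigl(\frac{P_1(n)}{P_2(n)}\Bigr)=\Bigl(\frac{A_1}{A_2}\Bigr)^{it_j}\exp\bigl(-2\D(f,\widetilde\chi\cdot n^{it_j};K,X_j)^2\bigr)+O\Bigl(\frac1K\Bigr)+o(1),
\]
where the constant in $O(1/K)$ is absolute.
\end{lemma}

\begin{proof}
By \eqref{eq:partial}, we may average over $n\leq x$ with $X_j^\delta\leq x\leq X_j$. Write $f(p)=\widetilde\chi(p)p^{it_j}e^{i\theta_p}$, where $\theta_p\in[-\pi,\pi]$ depends on $j$. Since $\theta_p^2\asymp1-\cos\theta_p$, we have $\sum_{p\leq X_j}\theta_p^2/p=O(1)$. By Cauchy--Schwarz, $\sum_{X_j^\epsilon<p\leq X_j}|\theta_p|/p\to0$ for each fixed $\epsilon$. Hence there are $y_j=X_j^{o(1)}$, with $y_j\geq K$, such that
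\begin{equation}\label{eq:tail}
\sum_{y_j<p\leq X_j}\frac{|\theta_p|}p\to0.
\end{equation}
Admissibility gives
\[
f\Bigl(\frac{P_1(n)}{P_2(n)}\Bigr)=\Bigl(\frac{P_1(n)}{P_2(n)}\Bigr)^{it_j}\exp\Bigl(i\sum_{p>K}\theta_p\bigl(v_p(P_1(n))-v_p(P_2(n))\bigr)\Bigr).
\]
The first factor is $(A_1/A_2)^{it_j}+o(1)$ for $n\geq\sqrt x$. Modulo any $p>K$, each $P_i$ has exactly one root, and the two roots are distinct. The proportion of $n\leq x$ for which $p^2\mid P_i(n)$ for some $p>K$ and some $i$ is $O(1/K)+o(1)$. Moreover, with $C:=\max_i(A_i+B_i)$,
\[
\E_{n\leq x}\sum_{\substack{p>y_j\\ p\mid P_1(n)P_2(n)}}|\theta_p|\leq2\sum_{y_j<p\leq Cx}|\theta_p|\Bigl(\frac1p+\frac1x\Bigr)=o(1)
\]
by \eqref{eq:tail} and Chebyshev's estimate. It remains to evaluate $\E_{n\leq x}e^{iS(n)}$, where
\[
S(n):=\sum_{K<p\leq y_j}\theta_p\bigl(1_{p\mid P_1(n)}-1_{p\mid P_2(n)}\bigr).
\]

Let $S_*:=\sum_{K<p\leq y_j}\theta_p\eta_p$, where the $\eta_p$ are independent random variables, equal to $1$ and $-1$ with probability $1/p$ each, and to $0$ otherwise. For fixed $k$, the expansion of $S(n)^k$ has at most $y_j^k$ terms, each bounded by $\pi^k$ and of period at most $y_j^k$. The Chinese remainder theorem therefore gives
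\[
\E_{n\leq x}S(n)^k=\E S_*^k+O_k(y_j^{2k}/x)=\E S_*^k+o(1).
\]
Also,
\[
\E\cosh(2S_*)=\prod_{K<p\leq y_j}\Bigl(1+\frac{2(\cosh2\theta_p-1)}p\Bigr)=O(1),
\]
so $\E S_*^{2J}/(2J)!\ll4^{-J}$ uniformly in $j$ and $J$. The Taylor polynomial of $e^{iu}$ of degree $2J-1$ has error at most $u^{2J}/(2J)!$. Letting $j\to\infty$ and then $J\to\infty$, we obtain
\[
\E_{n\leq x}e^{iS(n)}=\E e^{iS_*}+o(1)=\prod_{K<p\leq y_j}\Bigl(1-\frac{2(1-\cos\theta_p)}p\Bigr)+o(1).
\]
Each factor lies in $[-1,1]$ and equals $\exp(-2(1-\cos\theta_p)/p)+O(p^{-2})$. Together with \eqref{eq:tail}, this proves the lemma.
\end{proof}

\section{Preparation}

Every prime dividing $\gcd(a',c')$ divides $\Delta$ and does not divide $b'd'$. These primes are therefore exactly the prime factors of $q$. Define the group
\[
\Gamma:=\{\gamma\in\Q_{>0}: v_p(\gamma-1)\geq v_p(q)\text{ for all }p\mid q\}.
\]
It is the kernel of reduction modulo $q$ on the positive rationals coprime to $q$. Hence $\X_q$ consists of the $g\in\M$ that are trivial on $\Gamma$.

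\begin{lemma}[Congruence obstruction]\label{lem:obstruction}
For $g\in\X_q$ and $n\in\N$, we have $g(R(n))=g(b/d)$. Consequently, $\omega(F)\subseteq\mathcal C_F$ for every $F\in\M^r$, and $\mathcal C_F$ is a coset of $H_F$.
\end{lemma}

\begin{proof}
The first assertion follows from
\[
\frac db\,R(n)=1+\frac{\Delta n}{b'(c'n+d')}\in\Gamma.
\]
If $F^\xi=g\cdot n^{it}$, it implies $F^\xi(R(n))\to g(b/d)(a/c)^{it}$. Thus $\mathcal C_F$ contains the non-empty set $\omega(F)$, and so is a coset of $\Xi_F^\perp$.
\end{proof}

Shadowing produces the same obstruction for most $n$ at the relevant scales.

\begin{lemma}[Concentration]\label{lem:concentration}
If $f\in\M$ shadows $g\in\X_q$ along $(X_j)$, then
\[
\E_j\Bigl|f(R(n))-f\Bigl(\frac ac\Bigr)g\Bigl(\frac{bc}{ad}\Bigr)\Bigr|\to0.
\]
\end{lemma}

\begin{proof}
Write $f=g\cdot n^{it_j}e^{iu_j}$, where $u_j$ is completely additive and $|u_j(p)|\leq\pi$. Then $\sum_{p\leq CX_j}u_j(p)^2/p\to0$, where $C:=a+b+c+d$. Let $X_j^\delta\leq x\leq X_j$. By the Tur\'an--Kubilius inequality, there is a real number $\kappa=\kappa(j,x)$ with
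\[
\E_{n\leq Cx}|u_j(n)-\kappa|^2\ll\sum_{p^k\leq Cx}\frac{k^2u_j(p)^2}{p^k}=o(1).
\]
Hence $\E_{n\leq x}|u_j(an+b)-u_j(cn+d)|=o(1)$. Since $u_j(a/c)\to0$, for $n\geq\sqrt x$ we also have
\[
R(n)^{it_j}=(a/c)^{it_j}+o(1)=f(a/c)\overline{g(a/c)}+o(1).
\]
Now apply Lemma~\ref{lem:obstruction} and \eqref{eq:partial}.
\end{proof}

The next lemma shows that there is no further congruence obstruction.

\begin{lemma}[Sub-progressions with a prescribed multiplier]\label{lem:progression}
Let $\rho\in(b/d)\Gamma$. Let $K\geq2$ be at least as large as every prime occurring in $\rho$ or in $ac(ad-bc)$, and let $M$ have exactly the primes $p\leq K$ as its prime factors. There is $Q\in\Gamma$ with the following property. For every sufficiently large $h\in\N$, there are $L,\ell\in\N$ and an $M$-admissible pair of forms such that
\[
R(Ln+\ell)=\rho Q^h\cdot\frac{A_1n+B_1}{A_2n+B_2}\qquad\text{for all }n\in\N.
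\]
\end{lemma}

\begin{proof}
By Euler's theorem,
\[
Q:=\Bigl(\prod_{p\leq K,\ p\nmid a'}p\prod_{p\mid a',\ p\nmid c'}p^{-1}\Bigr)^{\varphi(q)}
\]
lies in $\Gamma$. Put $\tau:=\rho Q^h$ and $\tau':=\tau\gcd(c,d)/\gcd(a,b)$. The equation $ax+b=\tau(cx+d)$ is equivalent to
\[
(a'-\tau'c')\,x=\tau'd'-b'.
\]
We claim that for large $h$ it has a unique solution $x\in\Q$, and that $x\in\Z_p$ for all $p\leq K$.
\begin{itemize}
\item If $p\nmid a'$, then $v_p(\tau')>0$. So $a'-\tau'c'$ is a $p$-adic unit, and the right-hand side lies in $\Z_p$.
\item If $p\mid a'$ and $p\nmid c'$, then $v_p(\tau')<0$. The same argument applies after dividing by $\tau'$.
\item If $p\mid q$, then $\tau'=(b'/d')(1+\Delta y)$ with $y\in\Z_p$, because $\tau\in(b/d)\Gamma$. The equation becomes $(1-b'c'y)x=b'd'y$, and $1-b'c'y$ is a unit since $p\mid c'$.
\end{itemize}
This proves the claim. As $ad\neq bc$, neither $ax+b$ nor $cx+d$ vanishes, and $R(x)=\tau$.

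Let $L:=M^e$ with $e\in\N$ large, and choose $\ell\in\N$ with $\ell\equiv x\pmod L$. Let $D_1$ and $D_2$ be the parts of $a\ell+b$ and $c\ell+d$ composed of primes $p\leq K$. As $e\to\infty$, we have $\ell\to x$ in $\Z_p$ for each such $p$. So for large $e$, the $D_i$ do not depend on $e$, and $D_1/D_2=\tau$ because $\tau$ involves no prime exceeding $K$. Set
\[
A_1:=\frac{aL}{D_1},\qquad B_1:=\frac{a\ell+b}{D_1},\qquad A_2:=\frac{cL}{D_2},\qquad B_2:=\frac{c\ell+d}{D_2}.
\]
The required identity holds, and $\gcd(B_1B_2,M)=1$. For large $e$ we have $M\mid A_i$. We also have $B_1\equiv B_2\pmod M$, since $B_1/B_2=R(\ell)/R(x)\to1$ in $\Q_p$ for each $p\leq K$. Finally, $A_1$, $A_2$ and $A_1B_2-A_2B_1=L(ad-bc)/(D_1D_2)\neq0$ have no prime factor exceeding $K$.
\end{proof}

We also need a standard fact on symmetric infinitely divisible laws, which we prove for completeness.

\begin{lemma}[Support of an infinitely divisible law]\label{lem:support}
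Let $\psi:\Z^r\to[0,\infty]$ satisfy $\psi(0)=0$, and suppose that $e^{-s\psi}$ is positive definite for every $s>0$. Then $\Lambda_0:=\psi^{-1}(0)$ is a subgroup, and the probability measure $\nu$ on $\T^r$ with $\widehat\nu=e^{-\psi}$ has support $\Lambda_0^\perp$.
\end{lemma}

\begin{proof}
By Bochner's theorem there are probability measures $\nu_s$ with $\widehat{\nu_s}=e^{-s\psi}$, and $\nu=\nu_1$. We have $\xi\in\Lambda_0$ if and only if $z^\xi=1$ on $\supp\nu$. So $\Lambda_0$ is a subgroup and $\supp\nu\subseteq\Lambda_0^\perp$. For a smooth function $\phi(z)=\sum_\xi c_\xi z^\xi$,
\begin{equation}\label{eq:heat}
\int\phi\,d\nu_s=\sum_{\psi(\xi)<\infty}c_\xi e^{-s\psi(\xi)}.
\end{equation}
Convolving a bump function with its reflection gives $\phi\geq0$, supported in any given neighbourhood of $1$, with all $c_\xi\geq0$ and $c_0>0$. Hence $1\in\supp\nu_s$ for every $s$. Since $\nu=\nu_s*\nu_{1-s}$, it follows that $\supp\nu_s\subseteq\supp\nu$ for $0<s<1$.

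Now let $\phi\geq0$ be smooth and vanish on $\supp\nu$. The right-hand side of \eqref{eq:heat} is holomorphic for $\Re s>0$ and vanishes on $(0,1)$, so it vanishes identically. Letting $s\to\infty$ gives $\sum_{\xi\in\Lambda_0}c_\xi=0$. This sum is the Haar integral of $\phi$ over $\Lambda_0^\perp$, so $\phi$ vanishes there. Thus $\Lambda_0^\perp\subseteq\supp\nu$.
\end{proof}

\section{Fourier positivity}

We now show that along regular scales, the support of any limiting distribution is a coset.

\begin{proposition}\label{prop:main}
Let $(X_j)$ be regular for $F\in\M^r$, and suppose that the measures $\E_j\,\delta_{F(R(n))}$ converge weakly to $\sigma$. Then there are a subgroup $\Theta\subseteq\Z^r$ and functions $g_\xi\in\X_q$, for $\xi\in\Theta$, such that $F^\xi$ shadows $g_\xi$ along a subsequence of $(X_j)$ and
\[
\supp\sigma=\Bigl\{z\in\T^r: z^\xi=F^\xi\Bigl(\frac ac\Bigr)g_\xi\Bigl(\frac{bc}{ad}\Bigr)\text{ for all }\xi\in\Theta\Bigr\}.
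\]
In particular, $\supp\sigma$ is a coset of $\Theta^\perp$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limiting objects.} The $\xi$ for which $F^\xi$ is stably pretentious along $(X_j)$ form a subgroup $\Lambda\subseteq\Z^r$. Choose data for a basis of $\Lambda$, with all characters induced to a common modulus $q_0$, and extend linearly. We obtain a homomorphism $\xi\mapsto\chi_\xi$ from $\Lambda$ to the characters modulo $q_0$, and vectors $\bt_j\in\R^r$, such that $F^\xi$ has data $(\chi_\xi,\xi\cdot\bt_j)$ for every $\xi\in\Lambda$.

Put $F_j:=F\cdot n^{-i\bt_j}$. Passing to a subsequence, we may assume that $F_j$ converges pointwise to some $F_\infty\in\M^r$, and that the finite limits
\[
\psi_K(\xi):=\lim_{j\to\infty}2\D(F_j^\xi,\widetilde\chi_\xi;K,X_j)^2
\]
exist for all $K\in\N$ and $\xi\in\Lambda$. For $\xi\notin\Lambda$, set $\psi_K(\xi):=\infty$. Let $\psi$ be the decreasing limit of $\psi_K$ as $K\to\infty$.

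For each $p$ and $j$, the map $\kappa(\xi):=F_j^\xi(p)\overline{\widetilde\chi_\xi(p)}$ is a character of $\Lambda$. So for $\lambda>0$, the function
\[
\exp\bigl(-2\lambda(1-\Re\kappa)\bigr)=e^{-2\lambda}\sum_{k\geq0}\frac{\lambda^k(\kappa+\overline\kappa)^k}{k!}
\]
is positive definite on $\Lambda$. Positive definiteness is preserved by products, pointwise limits, and extension by zero from a subgroup. Hence $e^{-s\psi}$ is positive definite on $\Z^r$ for all $s>0$. Let $\nu$ and $\Lambda_0$ be as in Lemma~\ref{lem:support}, and define
\[
z_0:=F\Bigl(\frac ac\Bigr)F_\infty\Bigl(\frac{bc}{ad}\Bigr),\qquad \Theta:=\{\xi\in\Lambda_0:F_\infty^\xi\in\X_q\},\qquad g_\xi:=F_\infty^\xi.
\]
The set in the proposition is $z_0\Theta^\perp$. Since $\X_q$ is the annihilator of $\Gamma$, duality gives
\begin{equation}\label{eq:dual}
\Theta^\perp=\overline{F_\infty(\Gamma)}\cdot\Lambda_0^\perp,
\end{equation}
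where the bar denotes closure.

\emph{Step 2: $z_0\Theta^\perp\subseteq\supp\sigma$.} Fix $\gamma\in\Gamma$ and let $K\geq q_0$ be large. Apply Lemma~\ref{lem:progression} with $\rho=\gamma b/d$ and $M=q_0\prod_{p\leq K}p$. By Dirichlet's approximation theorem, we may choose the large exponent $h$ so that $|F_\infty(Q)^h-1|\leq1/K$. Put $\tau:=\rho Q^h$. Letting $n\to\infty$ in that lemma gives $A_1/A_2=a/(c\tau)$, so
\begin{equation}\label{eq:phase}
F(\tau)\Bigl(\frac{A_1}{A_2}\Bigr)^{i\bt_j}=F\Bigl(\frac ac\Bigr)F_j\Bigl(\frac{c\tau}a\Bigr)\longrightarrow z_0F_\infty(\gamma)F_\infty(Q)^h.
\end{equation}

Let $\sigma_K$ be a weak limit point of $\E_j\,\delta_{F(R(Ln+\ell))}$. For continuous $\phi\geq0$,
\[
\sum_{X_j/W_j<n\leq X_j}\frac{\phi(F(R(Ln+\ell)))}n\leq(L+\ell)\sum_{X_j/W_j<n\leq(L+\ell)X_j}\frac{\phi(F(R(n)))}n,
\]
and the terms with $n>X_j$ contribute $o(\log W_j)$. Thus $\sigma_K\leq(L+\ell)\sigma$, and $\supp\sigma_K\subseteq\supp\sigma$.

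If $\xi\notin\Lambda$, then $\widehat{\sigma_K}(\xi)=0$ by regularity and Lemma~\ref{lem:tao}. If $\xi\in\Lambda$, we use Lemma~\ref{lem:pretcorr} and \eqref{eq:phase}. In both cases,
\[
\widehat{\sigma_K}(\xi)=\bigl(z_0F_\infty(\gamma)\bigr)^\xi e^{-\psi_K(\xi)}+O_\xi(1/K).
\]
Hence, as $K\to\infty$, the measures $\sigma_K$ converge weakly to the translate of $\nu$ by $z_0F_\infty(\gamma)$. Since $\supp\sigma$ is closed, it contains the support $z_0F_\infty(\gamma)\Lambda_0^\perp$ of this translate. As $\gamma$ was arbitrary, \eqref{eq:dual} gives the inclusion.

\emph{Step 3: $\supp\sigma\subseteq z_0\Theta^\perp$.} Let $\xi\in\Theta$ and $K\in\N$. Pointwise convergence gives $\D(F_j^\xi,g_\xi;K)\to0$, and Fatou's lemma gives $2\D(g_\xi,\widetilde\chi_\xi;K,\infty)^2\leq\psi_K(\xi)$. By the triangle inequality on $(K,X_j]$,
\[
\limsup_{j\to\infty}\D(F_j^\xi,g_\xi;X_j)\leq\sqrt{2\psi_K(\xi)}.
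\]
The right-hand side tends to $0$ as $K\to\infty$, because $\xi\in\Lambda_0$. So $F^\xi$ shadows $g_\xi$ along our subsequence. Lemma~\ref{lem:concentration} now gives $\int|z^\xi-z_0^\xi|\,d\sigma(z)=0$, and the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{thm:one} and \ref{thm:torus}: Structure}

We repeatedly use the fact that if $\sigma$ is as in Proposition~\ref{prop:main} and $U$ is open, then
\begin{equation}\label{eq:open}
\sigma(U)\leq\liminf_{j\to\infty}\E_j\,1_U(F(R(n))).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:torus}\,{\rm(a)}]
Let $\mathcal S$ be the family of subgroups $\Theta$ furnished by Proposition~\ref{prop:main} with $W_j=X_j$. By Lemma~\ref{lem:regular} and weak compactness, every long sequence of intervals gives rise to a member of $\mathcal S$. By \eqref{eq:open}, the set $\omega^+(F)$ contains a coset of $\Theta^\perp$ for each $\Theta\in\mathcal S$. If $q=1$, then every $g_\xi$ is trivial, so this coset contains $F(a/c)$. Lemma~\ref{lem:obstruction} shows that $\Theta^\perp\subseteq H_F$, that is, $\Xi_F\subseteq\Theta$.

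Call $\xi$ \emph{wild} if no power of $F^\xi$ is pretentious. A function cannot shadow an element of $\X_q$ along a sequence along which it is non-pretentious. So the two parts of Lemma~\ref{lem:shadow} give:
\begin{enumerate}[label={\rm(\roman*)}]
\item if $\Theta\in\mathcal S$, then every element of $\Theta\setminus\Xi_F$ is wild;
\item if $\xi$ is wild, then $\Theta\cap\Z\xi=\{0\}$ for some $\Theta\in\mathcal S$.
\end{enumerate}

If there are no wild vectors, then $\Theta=\Xi_F$ for any $\Theta\in\mathcal S$, and we take all $H_i=H_F$. Otherwise, put $\Sigma_0:=\Z^r$. As long as $\Sigma_{i-1}$ contains a wild vector, choose $\Theta_i$ for this vector by (ii), and put $\Sigma_i:=\Sigma_{i-1}\cap\Theta_i$. The rank drops at each step, and $\Xi_F\subseteq\Sigma_i$. So the process ends after $s$ steps, where
\[
1\leq s\leq r-\operatorname{rank}\Xi_F=\dim H_F\leq m.
\]
By (i), we have $\Theta_1\cap\dots\cap\Theta_s=\Sigma_s=\Xi_F$. Therefore the groups $H_i:=\Theta_i^\perp$ have product $H_F$. For $s<i\leq m$, take $H_i:=H_1$.

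It follows that $\omega^+(F)^{[m]}$ contains a coset of $H_F$. As $\omega^+(F)^{[m]}\subseteq\omega(F)^{[m]}\subseteq\mathcal C_F^{[m]}$ and the last set is a coset of $H_F$, the three sets coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}\,{\rm(b)}]
Suppose that $F^\xi$ shadows $g\in\X_q$ and that $z^\xi\neq F^\xi(a/c)g(bc/(ad))$. By Lemma~\ref{lem:concentration} with $W_j=X_j$, a small neighbourhood of $z$ is visited with lower logarithmic density zero. So $z\notin\omega^-(F)$.

Conversely, let $z\notin\omega^-(F)$. There are an open set $U\ni z$ and numbers $Z_j\geq j^j$ with
\[
\sum_{n\leq Z_j}\frac{1_U(F(R(n)))}n\leq\frac{\log Z_j}{j^2}.
\]
For every $X\in I_j:=[Z_j^{1/j},Z_j]$, the sum up to $X$ is then at most $(\log X)/j$. Draw a regular sequence from the long intervals $I_j$ by Lemma~\ref{lem:regular}, take $W_j=X_j$, and pass to a weak limit $\sigma$. By \eqref{eq:open}, we have $z\notin\supp\sigma$. Proposition~\ref{prop:main} then provides $\xi$ and $g_\xi\in\X_q$ such that $F^\xi$ shadows $g_\xi$ and $z^\xi\neq F^\xi(a/c)g_\xi(bc/(ad))$.
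\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}\,{\rm(c)}]
A pretentious function is stably pretentious along every sequence, with constant $t_j$. So every sequence of scales is regular for $F$. In Proposition~\ref{prop:main}, if $\xi\in\Theta$, then $F^\xi$ is not strongly non-pretentious. It is therefore pretentious, and $\xi\in\Xi_F$ by Lemma~\ref{lem:shadow}\,(a). Thus $\Theta^\perp\supseteq H_F$. Since $\supp\sigma\subseteq\omega(F)\subseteq\mathcal C_F$, we conclude that $\supp\sigma=\omega(F)=\mathcal C_F$ for every choice of $X_j$ and $W_j$ along which the limit $\sigma$ exists.

Let $U$ be an open set visited with lower natural density zero. Choose $X_j\geq j$ such that $F(R(n))\in U$ for at most $X_j/j^2$ integers $n\leq X_j$, and take $W_j=j$. Then $\E_j\,1_U(F(R(n)))\to0$. By \eqref{eq:open}, any weak limit point satisfies $\sigma(U)=0$, so $U$ does not meet $\mathcal C_F$.
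\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Apply Theorem~\ref{thm:torus}\,(a) with $r=m=1$. We have $\Xi_f=k\Z$ in the first case and $\Xi_f=\{0\}$ in the second, so $\mathcal C_f$ is the stated set.
\end{proof}

\section{Proof of Theorems \ref{thm:group} and \ref{thm:examples}: Sharpness}

Let $T:=\{t\in\R:(a/c)^{it}=1\}$, which is either $\R$ or an infinite cyclic group. With $\beta:=b/a-d/c\neq0$, we have
\begin{equation}\label{eq:taylor}
R(n)^{it}=e^{i\beta t/n}+O(|t|/n^2)\qquad\text{for }t\in T.
\end{equation}
Put $S(N):=\{n:n\leq N\}\cup\{R(n):n\leq N\}$, where $n$ runs over $\N$.

\begin{lemma}[Kronecker approximation]\label{lem:kronecker}
Let $g\in\M$ satisfy $g(a/c)=1$. For any $N$ and $\epsilon>0$, there are arbitrarily large $t\in T$ with $|g(\rho)-\rho^{it}|\leq\epsilon$ for all $\rho\in S(N)$.
\end{lemma}

\begin{proof}
A positive rational $\rho$ satisfies $\rho^{it}=1$ for all $t\in T$ if and only if $\rho\in(a/c)^{\Z}$. By duality, $g$ lies in the closure of $\{n^{it}:t\in T\}$. By Dirichlet's approximation theorem, we may add to $t$ arbitrarily large $u\in T$ for which $\rho^{iu}$ is as close to $1$ on $S(N)$ as we wish.
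\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}\,{\rm(a)}]
Write $C_j=\{e^{i\theta\bw_j}:\theta\in\R\}$ with $\bw_j\in\Z^r\setminus\{0\}$, and extend $C_j$ and $\bw_j$ periodically in $j$. Start with $u_0=0$ and $\bt_0=0$. At stage $j\geq1$, put
\[
N_j:=\exp\bigl(j(1+u_{j-1}+|\bt_{j-1}|)\bigr).
\]
By Lemma~\ref{lem:kronecker} with $g=1$, choose $u_j\in T$ with $u_j\geq jN_j$ and $|\rho^{iu_j\bw_j}-1|\leq2^{-j}$ on $S(N_j)$. Put $\bt_j:=\bt_{j-1}+u_j\bw_j$.

The functions $n^{i\bt_j}$ converge pointwise to some $F\in\M^r$, and
\begin{equation}\label{eq:approx}
F(R(n))=R(n)^{i\bt_j}+O(2^{-j})\qquad\text{for }n\leq N_{j+1}.
\end{equation}
By \eqref{eq:taylor}, we have $R(n)^{i\bt_{j-1}}=1+o(1)$ for $n>N_j$. Therefore
\[
F(R(n))=R(n)^{iu_j\bw_j}+o(1)\qquad\text{for }N_j<n\leq N_{j+1},
\]
which shows that $\omega(F)\subseteq C_1\cup\dots\cup C_s$. For fixed $x>0$ and large $j$, the integer $n=\lfloor xu_j\rfloor$ lies in this range, and $F(R(n))=e^{i\beta\bw_j/x}+o(1)$. Letting $j$ run through a residue class modulo $s$ and varying $x$ gives the reverse inclusion.

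Finally, \eqref{eq:taylor} and \eqref{eq:approx} give $F(R(n))=1+o(1)$ for $\log N_{j+1}\leq n\leq N_{j+1}$. Hence $\omega^-(F)\subseteq\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}\,{\rm(b)}]
We alter one prime value at each stage, and absorb the change before the square of that prime appears. Let $(z_j)$ be a sequence in $E$ with limit set $E$. Start with $s_0=t_0=0$, and at stage $j\geq1$ put $N_j:=j(1+s_{j-1}+t_{j-1})$. Using Lemma~\ref{lem:kronecker}, make the following choices.
\begin{itemize}
\item Choose $s_j\in T$ with $s_j\geq jN_j$ and $|\rho^{is_j}-\rho^{is_{j-1}}|\leq2^{-j}$ on $S(N_j)$, and a prime $p_j\in[s_j^{2/3},2s_j^{2/3}]$. We take $s_j$ so large that $p_j\nmid ac$ and $v_{p_j}$ vanishes on $S(N_j)$.
\item Put $M_j:=s_j^{7/6}$, and choose $t_j\in T$ with $t_j\geq jM_j$ and
\[
\bigl|\rho^{it_j}-z_j^{v_{p_j}(\rho)}\rho^{it_{j-1}}\bigr|\leq2^{-j}\qquad\text{for }\rho\in S(M_j).
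\]
\end{itemize}
Then $(n^{it_j},n^{is_j})$ converges pointwise to some $F\in\M^2$, with error $O(2^{-j})$ on $S(N_{j+1})$. By \eqref{eq:taylor},
\[
F(R(n))=
\begin{cases}
\bigl(z_j^{v_{p_j}(R(n))},\,R(n)^{is_j}\bigr)+o(1)&\text{if }N_j<n\leq M_j,\\[2pt]
\bigl(R(n)^{it_j},\,1\bigr)+o(1)&\text{if }M_j<n\leq N_{j+1}.
\end{cases}
\]
Since $M_j=o(p_j^2)$, the exponent $v_{p_j}(R(n))$ in the first range is $0$ or $\pm1$ for large $j$. Hence $\omega(F)\subseteq(E\times\T)\cup(\T\times\{1\})$.

Conversely, fix $x>0$. An integer $n=xs_j+O(p_j)$ with $p_j\mid an+b$ lies in the first range for large $j$, and then $p_j\nmid cn+d$. It gives the value $(z_j,e^{i\beta/x})+o(1)$. The integer $n=\lfloor xt_j\rfloor$ lies in the second range and gives $(e^{i\beta/x},1)+o(1)$. This proves the reverse inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
By compactness, $\pi(\omega(F))=\omega(\pi\circ F)$ for every continuous homomorphism $\pi:G\to\T^r$.

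Suppose that $\dim G\leq m$, and put $\Omega:=\omega(F)^{[m]}$, a non-empty closed set. For every $\pi$, we have $\pi(G)^\perp\subseteq\Xi_{\pi\circ F}$, so $H_{\pi\circ F}\subseteq\pi(G)$ has dimension at most $m$. By Theorem~\ref{thm:torus}\,(a), the set $\pi(\Omega)$ is a coset. So if $x,y,z\in\Omega$, then $\pi(xy^{-1}z)\in\pi(\Omega)$ for every $\pi$. The characters of $G$ generate its topology, so $xy^{-1}z\in\Omega$. Thus $\Omega$ is a coset of a closed subgroup.

Suppose that $\dim G>m$. Then $m+1$ independent characters give a surjection $\pi:G\to\T^{m+1}$. By Theorem~\ref{thm:examples}\,(a), there is $F_0\in\M^{m+1}$ whose limit set is the union of the coordinate circles. Lifting the values $F_0(p)$ gives $F:\Q_{>0}\to G$ with $\pi\circ F=F_0$. Now $\pi(\omega(F)^{[m]})$ is the set of points with at least one coordinate equal to $1$. This is not a coset, so neither is $\omega(F)^{[m]}$.
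\end{proof}

\end{document}
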